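# Failure of droplet scaling in the diluted power-law Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diluted $m$-component spin glass in a random field $h$ on a ring, with a bond probability that decays as $1/r^{2\sigma}$. Simulations of the Heisenberg case at $\sigma=0.75$ and $0.85$ have been read as showing that large systems obey droplet scaling, with a correlation length $\xi_{\rm SG}$ given by the Imry-Ma argument. We prove inequalities that rule this out. They hold for all $1/2<\sigma<1$, every $m$, every coordination number and every $T>0$. If a weak field turns the ordered phase into a paramagnet, then the bulk correlation length satisfies $\xi_{\rm SG}\ge c\,h^{-2/(2\sigma-1)}$. Its exponent is therefore at least $4$ and $20/7$ at the two simulated values of $\sigma$, where the fits gave $3.18$ and $2.58$. If the ordered state is non-coplanar and unique up to symmetry, $\xi_{\rm SG}$ grows faster than any Imry-Ma length. Independently, scaling with thermally active droplets would require $(1-\sigma)/\sigma\le\theta\le1-\sigma$, which is impossible. We do not prove that a de Almeida-Thouless line exists.

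## I. Introduction

The two main descriptions of spin glass order make opposite predictions for a weak magnetic field. With replica symmetry breaking (RSB) [1] there are many states, and a glassy phase survives up to the de Almeida-Thouless (AT) line [2]. In the droplet picture [3,4] there is one state up to symmetry, and an excitation of size $L$ costs a free energy of order $L^\theta$. Any field then breaks that state into domains, whose size $\ell$ follows from the Imry-Ma argument [5].

Three-dimensional samples are hard to equilibrate, so these pictures are often tested on chains with power-law interactions [6], usually in diluted form [7]. Vedula, Moore and Sharma [8] simulated the diluted Heisenberg chain at $\sigma=0.75$ and $0.85$, following their study of XY spins [9]. They fitted $\xi_{\rm SG}\sim h^{-x}$ and identified this length with $\ell$. They attributed departures from scaling to RSB effects that disappear above a size $L^*$, beyond which droplet scaling would hold.

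There has since been rigorous progress for Ising spins with a Gaussian coupling between every pair. Franz [10] and Okuyama and Ohzeki [11] proved zero-field order for $1/2<\sigma<1$. Franz also obtained a transition in a field for $\sigma$ up to slightly above $2/3$. Franz, Parisi and Ricci-Tersenghi [12] extended this to all $\sigma<1$ at sufficiently low temperature.

These theorems do not cover the model of Ref. [8]. They treat neither dilution nor temperatures up to $T_c$. The proofs in Refs. [10,12] also use the concavity of the free energy in the coupling variances, due to Pei (see Lemma 6 of Ref. [10]). That property comes from a gauge transformation exchanging any two Ising configurations, and vector spins have no such transformation.

In this paper we show that droplet scaling fails in the diluted vector chain itself. We need neither large connectivity nor low temperature.

The mechanism has a simple heuristic form. A thermally active domain sends out about $\ell r^{1-2\sigma}$ bonds of length $r$. Each lands on another active domain with probability of order $\ell^{-\theta}$, and then correlates the two. For $r\gtrsim\ell^{1/\sigma}$ these bonds reach different domains. At this $r$ the number of active partners is still large, so the domains cannot fluctuate independently.

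Stability arguments of this kind go back to Efros and Shklovskii [13]. Counting long bonds between large clusters is also familiar in long-range percolation [14]. Our new step is a positivity property of four replicas, which makes the counting rigorous with no assumption about the domains.

Section II defines the model, states the inequalities and compares them with the droplet picture. Section III proves them, and Sec. IV describes what remains open.

## II. The model and results

The Hamiltonian is
$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-\sum_i\mathbf h_i\cdot\mathbf S_i ,\tag{1}$$
where the $\mathbf S_i$ are $m$-component unit vectors on a ring of $N$ sites. Each pair is joined independently with probability
$$p_{ij}=1-\exp\left(-\lambda r_{ij}^{-2\sigma}\right),\qquad r_{ij}=\frac N\pi\sin\frac{\pi|i-j|}N .\tag{2}$$
The parameter $\lambda>0$ sets the mean coordination number, which was $6$ in Ref. [8]. Equation (2) is the bond-drawing procedure of that paper run for a Poisson number of trials, instead of being stopped at a fixed number of bonds. The $J_{ij}$ are independent standard Gaussians. The field components are independent centered Gaussians of variance $h^2$.

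We write $\beta=1/T$, $\langle\cdot\rangle$ for the thermal average, $[\cdot]$ for the disorder average, and
$$\alpha=2\sigma-1\in(0,1).$$
Positive constants $c,C$ may depend on $\sigma,m,\lambda,T$, but never on $N$ or $h$.

Two properties of Eq. (2) will be used. For sites a distance $d$ apart along the ring,
$$p_0\,d^{-2\sigma}\le p_{ij}\le C d^{-2\sigma},\qquad p_0=1-e^{-\lambda}.\tag{3}$$
In particular $\sum_jp_{ij}\le C$.

Let $\chi_{ij}^{\mu\nu}=\langle S_i^\mu S_j^\nu\rangle-\langle S_i^\mu\rangle\langle S_j^\nu\rangle$, and define
$$G(j-i)=\frac1m\sum_{\mu,\nu}\left[(\chi_{ij}^{\mu\nu})^2\right],\qquad \chi_{\rm SG}(k)=\sum_dG(d)e^{ikd},\tag{4}$$
with $\chi_{\rm SG}=\chi_{\rm SG}(0)$. For arcs $B,B'$ put
$$Q(B,B')=\sum_{i\in B,\,j\in B'}\sum_{\mu,\nu}(\chi_{ij}^{\mu\nu})^2 .\tag{5}$$
By the Cauchy-Schwarz inequality, $Q(B,B')\le|B||B'|$. The susceptibility of a window $B$ of $R$ sites is $\chi_R=[Q(B,B)]/(mR)$, and $\chi_R\le\chi_{\rm SG}$.

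We call $(T,h)$ *paramagnetic* if $\sum_dG(d)$ converges uniformly in $N$. Absence of an AT line means that this holds for every $h>0$. Bulk quantities are taken along any sequence $N\to\infty$ on which $G$ converges. The bulk correlation length is
$$\xi_{\rm SG}=\liminf_{k\to0}\frac1{2\sin(k/2)}\left(\frac{\chi_{\rm SG}(0)}{\chi_{\rm SG}(k)}-1\right)^{1/\alpha}.\tag{6}$$
Simulations estimate it by setting $k=2\pi/N$ with $N\gg\xi_{\rm SG}$.

Finally, let $q=[\,|\langle\mathbf S_i\rangle|^2]$. For any $m$ fixed sites, labelled $1,\dots,m$, define
$$D=\det\big(\langle\mathbf S_1\rangle,\dots,\langle\mathbf S_m\rangle\big),\qquad \kappa=[D^2],\qquad V=[\mathrm{Var}_{\mathbf h}(D^2)].\tag{7}$$
The variance is over the fields at fixed bonds. For Heisenberg spins $D$ is a frozen chirality. Its square is invariant under rotations and reflections, so $V$ measures how much the field changes the local spin pattern beyond reorienting it.

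**Theorem.** *Let $1/2<\sigma<1$, $m\ge1$, $\lambda>0$ and $T>0$.*

*(A) If $r$ is a multiple of $R$ and $R^{1/\sigma}\le r\le N$, then for every $h\ge0$*
$$\chi_R^2\le C\,r^\alpha\,(1+\chi_r\ln r).\tag{8}$$

*(B) At every paramagnetic point the bulk quantities satisfy*
$$\xi_{\rm SG}^{\,\alpha}\ge c\,\chi_{\rm SG}.\tag{9}$$

*(C) For every $N$ and $h>0$,*
$$h^2\chi_{\rm SG}\ge\frac{T^2q}m .\tag{10}$$
*If $V<2\kappa^2$, then also*
$$h^2\chi_{\rm SG}\ge\frac{2T^2}{9\pi m^3}\,\frac{(2\kappa^2-V)^2}V .\tag{11}$$

Equation (10) is the standard Gaussian Poincaré bound, a counterpart of the Schwartz-Soffer inequality [15]. The new inequalities are (8), (9) and (11).

We now adopt the premises of Ref. [8]. The temperature is one at which $q_{\rm EA}=\liminf_{h\to0}\liminf_{N\to\infty}q$ is positive, and there is no AT line.

The droplet picture identifies $\theta$ with the domain-wall exponent. This obeys the known bound $\theta\le1-\sigma$ [4], whose short proof we recall in Sec. III E. The Imry-Ma length therefore satisfies
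$$\ell\sim h^{-1/(1/2-\theta)}\le Ch^{-2/\alpha}\tag{12}$$
at small $h$. The theorem has three consequences.

**1. The fitted exponents cannot be asymptotic.** Equations (9) and (10) give, for small $h$,
$$\chi_{\rm SG}\ge c\,h^{-2},\qquad \xi_{\rm SG}\ge c\,h^{-2/\alpha}.\tag{13}$$
Suppose that $\xi_{\rm SG}\sim h^{-x}$ and $\chi_{\rm SG}\sim h^{-x_\chi}\sim\xi_{\rm SG}^z$. Then
$$x\ge\frac2{2\sigma-1},\qquad x_\chi\ge2,\qquad z\le2\sigma-1 .\tag{14}$$
Table I shows that eleven of the twelve reported values violate these bounds.

If $x$ equals the Imry-Ma exponent, Eq. (12) gives the reverse bound $x\le2/\alpha$. The only possible values are then
$$\theta=1-\sigma,\qquad x=2/\alpha,\qquad x_\chi=2,\qquad z=\alpha.\tag{15}$$

TABLE I. Exponents reported in Table II of Ref. [8], and the bounds of Eq. (14).

| Spins | $\sigma$ | $x$ (fit) | bound | $x_\chi$ (fit) | bound | $z$ (fit) | bound |
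|---|---|---|---|---|---|---|---|
| Heisenberg | 0.75 | 3.18(7) | $\ge4$ | 1.893 | $\ge2$ | 0.595(14) | $\le0.5$ |
| Heisenberg | 0.85 | 2.58(4) | $\ge20/7$ | 2.132 | $\ge2$ | 0.826(13) | $\le0.7$ |
| XY | 0.75 | 2.71(5) | $\ge4$ | 1.611 | $\ge2$ | 0.595(12) | $\le0.5$ |
| XY | 0.85 | 2.20(2) | $\ge20/7$ | 1.892 | $\ge2$ | 0.859(7) | $\le0.7$ |

**2. A unique non-coplanar state excludes the Imry-Ma law.** In the droplet picture of a Heisenberg spin glass, a vanishing field only rotates or reflects a fixed non-coplanar local pattern. In terms of Eq. (7), with $N\to\infty$ taken first, this says that
$$\lim_{h\to0}V=0,\qquad\liminf_{h\to0}\kappa>0 .\tag{16}$$
Equation (11) then gives $h^2\chi_{\rm SG}\to\infty$. By Eqs. (9) and (12),
$$\xi_{\rm SG}/\ell\to\infty\qquad(h\to0).\tag{17}$$
Thus the ordered state (16) is incompatible with $\xi_{\rm SG}$ being of order $\ell$, even with the exponents (15).

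**3. No droplet exponent is consistent.** This argument uses neither Eq. (16) nor the definition (6). Let $R\ge2$ be a window size that carries a fixed fraction of the susceptibility, so that $\chi_R\ge c\chi_{\rm SG}$, and let $N\ge2R^{1/\sigma}$. Apply Eq. (8) with $r$ the first multiple of $R$ that is at least $R^{1/\sigma}$. Since $\chi_r\le\chi_{\rm SG}$, we find
$$\chi_{\rm SG}\le C R^{\,2-1/\sigma}\ln R .\tag{18}$$

In the theory of Fisher and Huse [4], a fraction of order $T/L^\theta$ of the droplets of size $L\lesssim\ell$ is thermally active. Both $\chi_\ell$ and $\chi_{\rm SG}$ are then of order $\ell^{1-\theta}$. Equation (18) with $R=\ell\to\infty$ requires $1-\theta\le2-1/\sigma$. The exponent would have to satisfy
$$\frac{1-\sigma}\sigma\le\theta\le1-\sigma ,\tag{19}$$
which is impossible for $\sigma<1$. Equation (8) holds for arbitrarily large $N$, so no crossover size $L^*$ removes the conflict.

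## III. Origin of the bounds

### A. Adding one bond

Take four independent replicas of a fixed sample, and define
$$\mathbf Y_a=(\mathbf S_a^1,\mathbf S_a^2,\mathbf S_a^3,\mathbf S_a^4)\in\mathbb R^{4m},$$
$$\zeta_a=(\mathbf S_a^1-\mathbf S_a^2)\cdot(\mathbf S_a^3-\mathbf S_a^4),\qquad X_B=\sum_{a\in B}\zeta_a .$$
Since $\langle(S_i^{1\mu}-S_i^{2\mu})(S_j^{1\nu}-S_j^{2\nu})\rangle=2\chi_{ij}^{\mu\nu}$, we have
$$\langle X_BX_{B'}\rangle=4Q(B,B').\tag{20}$$

Let $\Lambda$ be an arc of $r=KR$ sites, divided into $K$ consecutive blocks of $R$ sites. Write $B(a)$ for the block containing $a$. For all $a,b\in\Lambda$ define
$$I_{ab}=\Big\langle X_{B(a)}X_{B(b)}\,e^{\beta^2(\mathbf Y_a\cdot\mathbf Y_b)^2/4}\Big\rangle .\tag{21}$$
The bounds $|\zeta_a|\le4$ and $|\mathbf Y_a\cdot\mathbf Y_b|\le4$ give $|I_{ab}|\le CR^2$.

Suppose that $a\ne b$ are not joined, and add a bond of strength $J$ between them. By Eq. (20), the new value of $Q(B(a),B(b))$ is
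$$Q_J=\frac{\big\langle X_{B(a)}X_{B(b)}\,e^{\beta J\,\mathbf Y_a\cdot\mathbf Y_b}\big\rangle}{4\,\langle e^{\beta J\,\mathbf S_a\cdot\mathbf S_b}\rangle^4},\tag{22}$$
where the brackets refer to the original sample.

The numerator is nonnegative because $Q_J\ge0$. The denominator is at most $4e^{4\beta|J|}\le4e^{8\beta^2+J^2/2}$. Using $\int e^{-J^2+\beta Jy}dJ=\sqrt\pi\,e^{\beta^2y^2/4}$, we obtain
$$\int\frac{dJ}{\sqrt{2\pi}}\,e^{-J^2/2}Q_J\ge c_0I_{ab},\qquad c_0=\frac{e^{-8\beta^2}}{4\sqrt2}.\tag{23}$$

Next we relate added bonds to those actually present. Choose $\rho$ no larger than any $p_{ab}$ in $\Lambda$. Mark each existing bond in $\Lambda$ independently with probability $\rho/p_{ab}$. Every pair then carries a marked bond with probability $\rho$, independently of the other pairs.

Conditioned on that event, the sample is obtained by emptying the pair $ab$ and adding a standard Gaussian bond. Since $Q_J\ge0$, we get a lower bound by keeping only samples in which the pair was already empty. Equation (23) gives
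$$\begin{aligned}\big[\mathbf 1(ab\text{ marked})\,Q(B(a),B(b))\big]&\ge\rho c_0\big[\mathbf 1(ab\text{ empty})\,I_{ab}\big]\\&\ge\rho c_0\big([I_{ab}]-CR^2p_{ab}\big).\end{aligned}\tag{24}$$

### B. Summing over the position of the bond

Expanding the exponential in Eq. (21) produces a sum of squares:
$$\sum_{a,b\in\Lambda}I_{ab}=\sum_{n\ge0}\frac{(\beta^2/4)^n}{n!}\Big\langle\Big\|\sum_{a\in\Lambda}X_{B(a)}\mathbf Y_a^{\otimes2n}\Big\|^2\Big\rangle .\tag{25}$$
Keep only the term $n=1$. It involves the matrix $M=\sum_aX_{B(a)}\mathbf Y_a\mathbf Y_a^{\mathsf T}$.

We can write $\zeta_a=\mathbf Y_a^{\mathsf T}\Gamma\,\mathbf Y_a$, where $\Gamma$ has $4m$ entries equal to $\pm1$ and all others zero. The Cauchy-Schwarz inequality gives
$$\sum_BX_B^2=\sum_aX_{B(a)}\zeta_a=\mathrm{Tr}(\Gamma^{\mathsf T}M)\le\sqrt{4m}\,\|M\| .$$
By Eq. (20), $\sum_B[\langle X_B^2\rangle]=4mr\chi_R$. Jensen's inequality now yields
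$$U(K):=\sum_{a,b\in\Lambda}[I_{ab}]\ge\frac{\beta^2}{16m}\Big[\Big\langle\Big(\sum_BX_B^2\Big)^2\Big\rangle\Big]\ge\beta^2m\,r^2\chi_R^2 .\tag{26}$$
No independence between blocks has been assumed.

### C. Proof of (A)

Take $\rho=p_0r^{-2\sigma}$, which is allowed by Eq. (3). The condition $r\ge R^{1/\sigma}$ gives $\rho R^2\le1$. Let $n_{BB'}$ be the number of marked bonds with one end in $B$ and the other in $B'$.

Sum Eq. (24) over ordered pairs $a\ne b$. The omitted terms $a=b$ and the terms containing $p_{ab}$ total at most $CrR^2$. Hence Eq. (26) gives
$$2\sum_{B,B'}\big[n_{BB'}Q(B,B')\big]\ge\rho c_0\big(\beta^2mr^2\chi_R^2-CrR^2\big).\tag{27}$$

Each $n=n_{BB'}$ is binomial with mean at most $\rho R^2\le1$, so $[e^{2n}]\le\exp(e^2-1)$. Since $Q\le R^2$, separating the cases $n\le\ln r$ and $n>\ln r$ gives
$$nQ\le Q\ln r+R^2e^{2n}/r .$$
There are $K^2$ ordered pairs of blocks, and $\sum_{B,B'}[Q(B,B')]=mr\chi_r$. The left side of Eq. (27) is therefore at most $2mr\chi_r\ln r+Cr$.

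Dividing by $r$ and using $\rho R^2\le1$, we get
$$p_0c_0\beta^2m\,r^{-\alpha}\chi_R^2\le2m\chi_r\ln r+C .$$
This is Eq. (8). ∎

### D. Proof of (B)

Fix $R$. Pass to a subsequence of sizes on which $U(K)$ converges for every $K$, which does not change the bulk $G$. All quantities in this subsection are these limits.

By Eq. (25), at each finite $N$ the quantity $\sqrt{U(K)}$ is the Hilbert-space norm of a sum of $K$ vectors, one per block. The triangle inequality and translation invariance make it subadditive in $K$, and this persists in the limit. Fekete's lemma and Eq. (26) give
$$\lim_{K\to\infty}\frac{U(K)}{K^2}=u\ge\beta^2mR^2\chi_R^2 .\tag{28}$$

Take three consecutive arcs $\Lambda_1,\Lambda_2,\Lambda_3$ of $r=KR$ sites each. Inclusion and exclusion gives
$$\sum_{a\in\Lambda_1,\,b\in\Lambda_3}[I_{ab}]=\frac{U(3K)-2U(2K)+U(K)}2=(u+o(1))K^2 .\tag{29}$$

Sum Eq. (24) over these pairs, now with $\rho=p_0(3r)^{-2\sigma}$. They are more than $r$ apart, so $p_{ab}\le Cr^{-2\sigma}$, and the terms containing $p_{ab}$ contribute $o(\rho K^2)$.

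On the left side use $nQ\le Q+R^2n(n-1)$. Since $[n(n-1)]\le R^4\rho^2$, the second term also sums to $o(\rho K^2)$. Therefore
$$[Q(\Lambda_1,\Lambda_3)]\ge\rho c_0\,(u+o(1))K^2 .$$
On the other hand, $[Q(\Lambda_1,\Lambda_3)]\le mr\sum_{r<d<3r}G(d)$. Along multiples $r$ of $R$ we conclude that
$$\liminf_{r\to\infty}\;r^\alpha\sum_{r<d<3r}G(d)\ge c\,\chi_R^2 ,\tag{30}$$
where $c=3^{-2\sigma}p_0c_0\beta^2$ does not depend on $R$.

For small $k>0$, choose such an $r$ with $1\le kr\le3/2$. Then $1-\cos kd\ge1-\cos1$ for all $r<d<3r$. Because $G\ge0$,
$$\liminf_{k\to0}\frac{\chi_{\rm SG}(0)-\chi_{\rm SG}(k)}{k^\alpha}\ge c\,\chi_R^2 .\tag{31}$$

Now let $R\to\infty$. At a paramagnetic point, $\chi_R=\sum_{|d|<R}(1-|d|/R)G(d)$ increases to $\chi_{\rm SG}$. Also $\chi_{\rm SG}(k)\to\chi_{\rm SG}$ as $k\to0$. Substitution in Eq. (6) proves Eq. (9). ∎

### E. Proof of (C) and the bound on $\theta$

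We use two classical inequalities for a smooth Lipschitz function $f$ of independent standard Gaussians:
$$\mathrm{Var}f\le\mathbb E|\nabla f|^2,\qquad \mathbb E|f-\mathbb Ef|\le\sqrt{\pi/2}\;\mathbb E|\nabla f| .\tag{32}$$
The first is the Poincaré inequality, and the second is due to Maurey and Pisier [16].

Write $\mathbf h_j=h\mathbf g_j$, and let $\mathbb E$ and $\nabla$ refer to the $\mathbf g_j$ at fixed bonds. Then $\partial\langle S_i^\mu\rangle/\partial g_j^\nu=\beta h\chi_{ij}^{\mu\nu}$, so
$$\big[\|\nabla\langle\mathbf S_i\rangle\|^2\big]=m\beta^2h^2\chi_{\rm SG}.\tag{33}$$
Each $\langle S_i^\mu\rangle$ is odd in the fields and so has zero mean. The Poincaré inequality, summed over $\mu$, gives Eq. (10).

For Eq. (11), note that Hadamard's inequality gives $|D|\le1$ and $|\nabla D|\le\sum_{i=1}^m\|\nabla\langle\mathbf S_i\rangle\|$. By Eq. (33),
$$[\,|\nabla D|^2]\le m^3\beta^2h^2\chi_{\rm SG}.\tag{34}$$

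Put $w=\mathbb ED^2$ and $v=\mathrm{Var}_{\mathbf h}(D^2)$. As in the Modica-Mortola estimate for an interface energy [17], consider
$$f=wD-\tfrac13D^3,\qquad\nabla f=(w-D^2)\nabla D .$$
Reflecting all the fields in one hyperplane preserves their distribution and reverses $D$. Hence $\mathbb Ef=0$. Also,
$$\mathbb E|f|\ge\mathbb E(fD)=w^2-\tfrac13(w^2+v)=\tfrac13(2w^2-v).$$
The second inequality of Eq. (32) and the Cauchy-Schwarz inequality give
$$\tfrac13(2w^2-v)\le\sqrt{\pi/2}\;\sqrt{v\;\mathbb E|\nabla D|^2}.$$

Average over the bonds, apply the Cauchy-Schwarz inequality again, and use $[w^2]\ge\kappa^2$ and $[v]=V$. With Eq. (34),
$$2\kappa^2-V\le3\beta h\sqrt{\pi m^3V\chi_{\rm SG}/2}.$$
This proves Eq. (11). ∎

Finally we recall why $\theta\le1-\sigma$. Antiperiodic boundary conditions on a ring of $L$ sites reverse every bond whose shorter arc crosses a given point. By Eq. (3), the mean number of these bonds is at most $C\sum_{d\le L}d^{1-2\sigma}\le CL^{2-2\sigma}$.

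Fix the graph and all the other disorder. The free-energy change $\delta F$ is odd in the crossing couplings, and each of its partial derivatives is at most $2$ in modulus. The Poincaré inequality gives $[(\delta F)^2]\le CL^{2-2\sigma}$, which is the stated bound.

## IV. Summary and conclusions

We have tested the conclusion of Ref. [8], that the diluted Heisenberg chain obeys droplet scaling above a size $L^*$, against exact inequalities. Three results follow, at every coordination number and for all $1/2<\sigma<1$.

1. Without an AT line, the field exponent of the bulk correlation length in the ordered phase is at least $2/(2\sigma-1)$. The fitted values are below this.
2. A non-coplanar state that is unique up to symmetry forces the correlation length to outgrow the Imry-Ma length.
3. Scaling with thermally active droplets imposes contradictory conditions on $\theta$.

These are asymptotic statements, and they do not question the simulation data. If the susceptibility of a window of size $\ell$ has its droplet value, the excess that Eq. (8) guarantees is a factor of order $\ell^{(1-\sigma)^2/\sigma}/\ln\ell$. The exponent is $1/12$ at $\sigma=0.75$ and about $0.026$ at $\sigma=0.85$. So slow a drift could coexist with a good data collapse at accessible sizes.

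Our results stop short of an AT transition, and in this respect they are weaker than what Ref. [12] proves for the undiluted Ising chain. Two alternatives to an AT line remain. One is a paramagnet whose correlation length grows faster than $h^{-2/\alpha}$. The other has $\xi_{\rm SG}$ of order $h^{-2/\alpha}$, together with an ordered state that violates Eq. (16). Neither is the droplet scenario described above.

We have taken $q_{\rm EA}>0$ as a premise, as the Imry-Ma argument does. Part (B) concerns the bulk length, and we have not proved that the estimator at $k=2\pi/N$ converges to it; the third result does not depend on this.

Parts (A) and (B) use the long bonds in an essential way, so they say nothing about the three-dimensional model itself. They do show that this chain cannot supply asymptotic evidence for droplet scaling there.

## References

[1] G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979).

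[2] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[3] W. L. McMillan, J. Phys. C **17**, 3179 (1984); A. J. Bray and M. A. Moore, in *Heidelberg Colloquium on Glassy Dynamics* (Springer, 1987).

[4] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[5] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[6] G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B **27**, 602 (1983).

[7] L. Leuzzi, G. Parisi, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, Phys. Rev. Lett. **101**, 107203 (2008); A. Sharma and A. P. Young, arXiv:1103.3297.

[8] B. Vedula, M. A. Moore and A. Sharma, *Nature of spin glass order in physical dimensions*, arXiv:2410.19069.

[9] B. Vedula, M. A. Moore and A. Sharma, arXiv:2301.03615.

[10] S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

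[11] M. Okuyama and M. Ohzeki, *Existence of a spin-glass phase in Ising spin glasses with long-range interactions in arbitrary dimensions*, preprint (2026), as described in Ref. [10].

[12] S. Franz, G. Parisi and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field*, arXiv:2612.47081.

[13] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[14] T. Hutchcroft, Probab. Theory Relat. Fields **181**, 533 (2021).

[15] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[16] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Mathematics **1206** (Springer, 1986).

[17] L. Modica and S. Mortola, Boll. Un. Mat. Ital. B **14**, 285 (1977).
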